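\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{definicion}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rn}{\R^n}
\newcommand{\Rnn}{\R^{n\times n}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\Ds}{D^s_\delta}
\newcommand{\weakc}{\rightharpoonup}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}

\title{Minimizers of Nonlocal Quasiconvex Energies with Growth in the Cofactor and the Determinant}
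\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence of minimizers for vectorial energies based on a nonlocal gradient when the integrand is quasiconvex and grows like $|F|^p+|\cof F|^q+|\det F|^r$.
For $p>n$, Morrey's quasiconvexity suffices, with no upper restriction on $q$ and $r$.
For $p>n-1$, under the coercivity of the polyconvex theory, the condition of Ball and Murat suffices, and it is necessary for lower semicontinuity.
Suprema of such integrands are allowed, so the polyconvex existence theorem is recovered in these ranges.
The proof removes concentrations of energy by reparametrizing the reference configuration.
It also shows that, for $p>n$, smooth maps are dense in energy in the periodic setting.
\end{abstract}

\section{Introduction}

Equilibria of a hyperelastic body $\Omega\subset\Rn$ are sought as minimizers of $\int_\Omega W(x,u,Du)\,dx$.
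The convexity condition naturally attached to this problem is Morrey's quasiconvexity \cite{Mo}, but the corresponding existence theory \cite{AF} requires $W$ to be comparable to a single power $|F|^p$.
Models of rubber contain terms in $\cof F$ and $\det F$ that grow faster than $|F|^p$.
For them one uses Ball's polyconvexity \cite{Ba77}, which needs no upper bound but is strictly stronger.
Finding growth conditions suitable for elasticity under which quasiconvexity is enough is the first problem in Ball's list \cite{Ba02}.

The same division is present in nonlocal hyperelasticity.
Motivated by peridynamics and by the Riesz fractional gradient, Bellido, Cueto and Mora-Corral \cite{BCM1} introduced a gradient $\Ds$ of order $s$ and horizon $\delta$, and the energy
\begin{equation}\label{eq:I}
 I(u)=\int_\Omega W(x,u(x),\Ds u(x))\,dx .
\end{equation}
In \cite[Th.\ 6.1]{BCM} they obtained minimizers when $W$ is polyconvex and bounded below in terms of
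\begin{equation}\label{eq:Theta0}
 \Theta_0(F)=|F|^p+|\cof F|^q+h(|\det F|),
\end{equation}
with $p\geq n-1$, $p>1$, $q\geq\frac{n}{n-1}$ and $h$ superlinear.
Cueto, Kreisbeck and Sch\"onberger treated quasiconvex integrands with standard $p$-growth, first for $\Ds$ \cite{CKS} and then for general kernels \cite{CKS2}.

In this article we replace polyconvexity by quasiconvexity while keeping the growth in the cofactor and the determinant.
Theorem \ref{th:existence} gives minimizers of \eqref{eq:I} in two situations.
\begin{enumerate}[label=(\Alph*)]
\item $p>n$, and $W$ is quasiconvex in the sense of Morrey and grows like $|F|^p+|\cof F|^q+|\det F|^r$, for arbitrary $q,r\geq1$. More generally, any isotropic growth of supercritical homogeneity is allowed (Definition \ref{de:growth}).
\item $p>n-1$, and $W$ grows like $\Theta_0$, with $h$ convex and doubling, and satisfies the quasiconvexity inequality for all test maps of finite energy. This is the $W^{1,p}$-quasiconvexity of Ball and Murat \cite{BM}.
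\end{enumerate}
In both cases $W$ may also be a supremum of quasiconvex functions, in the respective sense, that obey only the upper bound.
This admits the value $\infty$ and includes all integrands of \cite[Th.\ 6.1]{BCM} with $p>n-1$.

To our knowledge, the underlying semicontinuity result is new for the classical gradient as well.
The results for different upper and lower exponents \cite{Ma,FM,Kr} require the upper one not to exceed $\frac{np}{n-1}$.
Those of \cite{AM,DG} require $W$ to be comparable to a convex function.
This fails for $\Theta_0$ if $(n-1)q>p$, since $\Theta_0=|F|^p$ on rank-one matrices when $n\geq3$.
The relaxation theorem of \cite{CD} allows growth in the determinant, but assumes that the quasiconvex envelope is polyconvex.

As in \cite{BCM}, we write $\Ds u$ as a classical gradient.
The difficulty is then that mollification, cut-off and Lipschitz truncation all destroy the bounds on the minors.
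Composition with a diffeomorphism does not, and we use it as a substitute for the three.
If the energy has homogeneity $\sigma>d$ in dimension $d$, dilating a region by a factor $\kappa$ multiplies its energy by $\kappa^{d-\sigma}$.
We show that a fixed proportion of any concentration of energy can be dilated in this way, however irregular its support.
We apply this with $d=n$ to approximate maps, and with $d=n-1$ to glue them.

Several tools come from elsewhere.
The description of small sets through cones and width functions is due to Alberti, Cs\"ornyei and Preiss \cite{ACP} (see also \cite{AlM}), and its link with divergence-free fields to De Philippis and Rindler \cite{DR}.
The heat flow was used for related inequalities in \cite{BCT} and, for measures under a differential constraint, in \cite{DGPR}.
We prove the versions we need in Section \ref{se:small}, without claiming novelty for them.
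The corrugations are modelled on those of Nash \cite{Na}, and the use of Ekeland's principle to gain integrability goes back to \cite{MS}.

Three questions are left open.
We do not reach the endpoint $p=n-1$, which \cite{BCM} covers for polyconvex integrands.
We do not know whether Morrey's condition suffices in (B) when $p\leq n$.
Finally, blow-up as $\det F\to0^+$ is admitted only through suprema, so Ball's problem is not solved in full.

The article is organized as follows.
Section \ref{se:prelim} contains the definitions and the results we quote.
Section \ref{se:small} studies sets of small measure, and Section \ref{se:repar} constructs the reparametrizations.
In Section \ref{se:approx} we deduce the approximation and gluing results, and in Section \ref{se:Jensen} a Jensen inequality for Young measures.
Section \ref{se:existence} proves the existence theorem and discusses its sharpness.

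\section{Nonlocal gradient, growth functions and quasiconvexity}\label{se:prelim}

Fix $n\geq2$, $0<s<1$, $\delta>0$ and a bounded open set $\Omega\subset\Rn$.
Put $\Omega_\delta=\Omega+B(0,\delta)$ and $\Omega_{-\delta}=\{x\in\Omega:\dist(x,\p\Omega)>\delta\}$, assumed non-empty.
For smooth $u$,
\[
 \Ds u(x)=c_{n,s}\int_{B(x,\delta)}\frac{u(x)-u(y)}{|x-y|}\otimes\frac{x-y}{|x-y|}\,\frac{w_\delta(x-y)}{|x-y|^{n-1+s}}\,dy ,
\]
where $c_{n,s}>0$ and $w_\delta\in C^\infty_c(B(0,\delta))$ is radial, radially nonincreasing and equal to a positive constant near $0$.
The space $H^{s,p,\delta}(\Omega)$ is the completion of $C_c^\infty(\Rn)$ for the norm $\|u\|_{L^p(\Omega_\delta)}+\|\Ds u\|_{L^p(\Omega)}$.
The set $H^{s,p,\delta}_{u_0}(\Omega_{-\delta})$ is the closure in it of $u_0+C_c^\infty(\Omega_{-\delta})$.
The following is contained in \cite[Sects.\ 2 and 4]{BCM}.

\begin{prop}\label{pr:nonlocal}
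Let $1<p<\infty$.
\begin{enumerate}[label=\alph*)]
\item A sequence in $H^{s,p,\delta}_{u_0}(\Omega_{-\delta})$ whose nonlocal gradients are bounded in $L^p(\Omega)$ has a subsequence converging to an element of that set, weakly in $H^{s,p,\delta}(\Omega)$ and strongly in $L^p(\Omega)$.
\item There is a nonnegative $Q^s_\delta\in L^1(\Rn)$ such that $u\mapsto Q^s_\delta*u$ is bounded from $H^{s,p,\delta}(\Omega)$ to $W^{1,p}(\Omega)$ and $\Ds u=D(Q^s_\delta*u)$.
\end{enumerate}
\end{prop}

Matrices carry the operator norm.
We write $Y$ for the open unit cube and $\T^d=\R^d/\mathbb Z^d$; periodic means $\mathbb Z^d$-periodic.

\begin{definicion}\label{de:growth}
A continuous $\Theta:\R^{m\times d}\to[0,\infty)$, positive outside the origin, is a \emph{growth function of index} $\sigma>1$ if, for some $P\geq\sigma$ and $C_0\geq1$,
\begin{equation}\label{eq:growth}
 \Theta(FG)\leq C_0\max\{|G|^\sigma,|G|^P\}\,\Theta(F),\qquad F\in\R^{m\times d},\ G\in\R^{d\times d}.
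\end{equation}
A function $g$ is \emph{dominated} by $\Theta$ if it is continuous and $|g|\leq C(1+\Theta)$ for some $C$.
\end{definicion}

Taking for $G$ a multiple of the identity, we find
\begin{equation}\label{eq:bounds}
 c|F|^\sigma-C\leq\Theta(F)\leq C(1+|F|^P).
\end{equation}
The powers $\Theta^t$, for $1\leq t\leq P/\sigma$, satisfy \eqref{eq:growth} with the same $\sigma$ and with constants independent of $t$.
The \emph{energy} of a map $v$ is the integral of $\Theta(Dv)$.

The function $|F|^p+|\cof F|^q+|\det F|^r$ has index $\min\{p,(n-1)q,nr\}$.
Raising $q$ to $\frac{p}{n-1}$ and $r$ to $\frac pn$, if they are smaller, changes $1+\Theta$ only by a bounded factor, and makes the index equal to $p$.

Whenever we write $\Theta_0$, we mean \eqref{eq:Theta0} with $p>n-1$, $q\geq\frac n{n-1}$ and $h\geq0$ convex and superlinear, with $h(0)=0$ and $h(2t)\leq Ch(t)$.
It is a convex function of the minors, and a growth function of index $\min\{p,n\}>n-1$.

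\begin{definicion}
Let $g$ be dominated by $\Theta$, and consider the inequality
\[
 \int_Y g(A+D\f)\,dx\geq g(A).
\]
We call $g$ \emph{quasiconvex} if it holds for all $A$ and all $\f\in C_c^\infty(Y,\R^m)$.
We call $g$ \emph{$\Theta$-quasiconvex} if it holds for all $A$ and all compactly supported $\f\in W^{1,1}(Y,\R^m)$ with $\Theta(A+D\f)\in L^1(Y)$.
\end{definicion}

If $g\geq c\,\Theta_0-C$, then $\Theta_0$-quasiconvexity is $W^{1,p}$-quasiconvexity.
The next result is due to \cite{MQY,HM}; see also the proofs of \cite[Ths.\ 5.3 and 6.1]{BCM}.

\begin{prop}\label{pr:minors}
Let $v_j\weakc v$ in $W^{1,p}$ of a ball or a cube, with $\Theta_0(Dv_j)$ bounded in $L^1$.
Then each minor of $Dv_j$ converges weakly in $L^1$ to the same minor of $Dv$.
\end{prop}

We will use the basic theory of Young measures \cite{FL,KP}, and Whitney coverings in the following form.
Given $R\geq2$, there is $N_0=N_0(d,R)$ such that every open set $O\subset\T^d$ of small measure is covered by balls $B_l=B(x_l,r_l)$, with $r_l=\dist(x_l,O^c)/(2R)$, whose dilations $RB_l$ split into $N_0$ families of disjoint balls.

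\section{Sets of small measure}\label{se:small}

In this section we split a set of small measure into finitely many pieces, each thin in one direction.
Given a unit vector $e\in\R^d$, write $\xi^\perp=\xi-(\xi\cdot e)e$ and $\mc C(e,L)=\{\xi:|\xi^\perp|\leq L\,\xi\cdot e\}$.
The dual cone is $\mc C(e,1/L)$.
A function $w$ is \emph{$(e,L)$-monotone} if $w(x+\xi)\geq w(x)$ for all $x$ and all $\xi\in\mc C(e,L)$.

Fix $L\geq2$ and unit vectors $e^1,\dots,e^N$ such that every unit vector lies within $1/(2+2L)$ of one of them.
Constants in this section depend only on $d$ and $L$.

\begin{lem}\label{le:heat}
There is $\gamma>0$ such that, if $T_i:\T^d\to\mc C(e^i,L)$ are smooth and divergence free for $1\leq i\leq N$, then
\[
 \big\|\min_i T_i\cdot e^i\big\|_{L^{1+\gamma}(\T^d)}\leq C\sum_i\int_{\T^d}T_i\cdot e^i\,dx .
\]
\end{lem}
\begin{proof}
Adding a small multiple of $e^i$, we may assume $T_i\cdot e^i>0$.
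Let the fields evolve by the heat equation, and put $\mc H=\p_\tau-\Delta$.
They remain divergence free, stay in their cones and converge uniformly to their means.
Write $T_i=t_i(e^i+z_i)$ with $z_i\perp e^i$, so that $|z_i|\leq L$, and define
\[
 \ell_i=t_i\Big(2-\frac{|z_i|^2}{L^2}\Big)\in[t_i,2t_i],\qquad a_i=\nabla\log\ell_i,\qquad \bar a=\frac1N\sum_i a_i,\qquad b_i^2=\sum_k|\p_kz_i|^2 .
\]
From $\mc Ht_i=0$ and $\mc H(t_iz_i)=0$ we get $\mc H\ell_i=2t_ib_i^2/L^2$.
Hence $\mc H\log\ell_i\geq b_i^2/L^2+|a_i|^2$, and the function $\Phi=\prod_i\ell_i^{(1+\gamma)/N}$ satisfies
\begin{equation}\label{eq:HPhi}
 \mc H\Phi\geq\frac{1+\gamma}{N}\,\Phi\,\Big(\sum_i\frac{b_i^2}{L^2}+\sum_i|a_i-\bar a|^2-\gamma N|\bar a|^2\Big).
\end{equation}
Since $T_i$ is $\ell_i$ times a smooth function of $z_i$, the equation $\diver T_i=0$ gives $|a_i\cdot(e^i+z_i)|\leq Cb_i$.
At a point where $\bar a\neq0$, choose $e^i$ within $1/(2+2L)$ of $\bar a/|\bar a|$.
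Then $\bar a\cdot(e^i+z_i)\geq|\bar a|/2$, so $|\bar a|\leq C(|a_i-\bar a|+b_i)$.
Thus \eqref{eq:HPhi} is nonnegative for $\gamma$ small, and $\int\Phi$ is nondecreasing in time.
Comparing $\tau=0$ with $\tau\to\infty$ proves the claim.
\end{proof}

\begin{lem}\label{le:cover}
Let $S\subset\T^d$ be compact and $\e>C|S|^{\gamma/(1+\gamma)}$.
There are smooth $(e^i,L)$-monotone functions $w_i$ on $\R^d$ such that $w_i(x)-\e e^i\cdot x$ is periodic and $\sum_i\nabla w_i\cdot e^i>1$ on $S$.
Moreover, $\osc_{B(x,\rho)}w_i\leq C\e\rho$ for all $x$ and all $\rho\geq1$.
\end{lem}
\begin{proof}
Let $\mc U$ be the open convex set of those $X\in C(\T^d,\R^d)^N$ such that each $X_i$ takes values in the interior of $\mc C(e^i,1/L)$ and $\sum_iX_i\cdot e^i>1$ on $S$.
Suppose that $\mc U$ contains no element $(\e e^i+\nabla\phi_i)_i$ with $\phi_i\in C^\infty(\T^d)$.
By the Hahn--Banach theorem there are vector measures $T_i$, not all zero, with $\diver T_i=0$ and
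\[
 \sum_i\langle T_i,X_i\rangle\geq\e M\quad\text{for all }X\in\overline{\mc U},\qquad M:=\sum_i e^i\cdot T_i(\T^d).
\]
The set $\mc U$ is stable under adding to $X_i$ any field with values in $\mc C(e^i,1/L)$.
Therefore $T_i*\varrho$ takes values in $\mc C(e^i,L)$ for every even mollifier $\varrho\geq0$, and $M>0$.

Partition $S'=S+\supp\varrho$ into Borel sets $S_i$ on which $(T_i*\varrho)\cdot e^i$ is the smallest of these $N$ functions.
The fields $X_i=(\mathbf 1_{S_i}*\varrho)e^i$ define an element of $\overline{\mc U}$.
By Lemma \ref{le:heat} and H\"older's inequality,
\[
 \e M\leq\int_{S'}\min_i(T_i*\varrho)\cdot e^i\,dx\leq C|S'|^{\gamma/(1+\gamma)}M .
\]
Shrinking $\supp\varrho$ we reach a contradiction.
This gives the functions $w_i$.

For the last claim, take $k\in\mathbb Z^d$ with $|k|\leq C\rho$ and $B(k,2\rho)\subset\mc C(e^i,L)$.
For $y,y'\in B(x,\rho)$ we have $w_i(y)\leq w_i(y'+k)=w_i(y')+\e e^i\cdot k$.
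\end{proof}

To a continuous function $w$ we associate the open sets
\[
 V_t=V_t(w)=\{x:\osc_{B(x,\rho)}w>t\rho\ \text{ for some }\rho>0\},\qquad t>0 .
\]

\begin{lem}\label{le:width}
Let $w$ be continuous and $(e,L)$-monotone, with $\osc_{B(z,\rho)}w\leq\beta\rho$ for all $\rho\geq r$.
Let $t\geq2\beta$ and $V=V_t\cap B(z,r)$.
Then $|V|\leq C\beta r^d/t$, and there is a Lipschitz function $\zeta$ on $\R^d$ with
\[
 0\leq\zeta\leq C\beta r/t,\qquad0\leq\p_e\zeta\leq1,\qquad|(\nabla\zeta)^\perp|\leq2/L,\qquad\p_e\zeta=1\text{ in }V .
\]
\end{lem}
\begin{proof}
Call \emph{path} a curve $\alpha:\R\to\R^d$ such that $\alpha(\tau)\cdot e=\tau$ and $\alpha^\perp$ is $L/2$-Lipschitz.
Then $w\circ\alpha$ is nondecreasing.
Let $\alpha(\tau)\in V$, with $\rho$ as in the definition of $V_t$.
From $t\rho<\beta(r+\rho)$ we get $\rho<r$.
For $y\in B(\alpha(\tau),\rho)$, both $\alpha(\tau+3\rho)-y$ and $y-\alpha(\tau-3\rho)$ lie in $\mc C(e,L)$.
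So $w\circ\alpha$ increases by more than $t\rho$ over $(\tau-3\rho,\tau+3\rho)$.
All these intervals are mapped into $B(z,Cr)$, where $w$ oscillates by at most $C\beta r$.
Vitali's covering lemma gives $|\alpha^{-1}(V)|\leq C\beta r/t$.
Taking straight paths, we obtain the bound on $|V|$.

Let $\zeta_0(x)$ be the supremum of $|\{\tau\leq x\cdot e:\alpha(\tau)\in V\}|$ over the paths through $x$, and put
\[
 \zeta(x)=\inf_{\tau\geq0}\big(\zeta_0(x-\tau e)+\tau\big)\in[0,C\beta r/t].
\]
Prolonging paths by segments, we see that $\zeta_0$ is $(e,L/2)$-monotone, and that $\zeta_0(x+\tau e)\geq\zeta_0(x)+\tau$ if $[x,x+\tau e]\subset V$.
Both properties pass to $\zeta$, which also satisfies $\zeta(x+\tau e)\leq\zeta(x)+\tau$ for $\tau\geq0$.
Finally, for $\xi\perp e$ we have $\zeta(x+\xi)\leq\zeta(x+\frac2L|\xi|e)\leq\zeta(x)+\frac2L|\xi|$.
\end{proof}

\section{Reparametrizations that lower the energy}\label{se:repar}

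In this section $\Theta$ is a growth function on $\R^{m\times d}$ of index $\sigma>d\geq1$.
Constants depend only on $d$, $\sigma$, $P$ and $C_0$, unless otherwise indicated.
For $A\in\R^{m\times d}$, let $\mc A_A$ be the set of $v\in W^{1,1}_{\rm loc}(\R^d,\R^m)$ such that $v(x)-Ax$ is periodic and $E(v):=\int_Y\Theta(Dv)\,dx$ is finite.

\begin{definicion}
A \emph{$\Lambda$-move} in an open set $U\subset\T^d$ is a family $(\psi_\tau)_{0\leq\tau\leq1}$ of diffeomorphisms of $\T^d$, Lipschitz in $(x,\tau)$ and equal to the identity outside a compact subset of $U$, such that $\psi_0=\mathrm{id}$ and
\[
 |D\psi_\tau|\leq\Lambda,\qquad|(D\psi_\tau)^{-1}|\leq\Lambda,\qquad|\p_\tau\psi_\tau|\leq\Lambda|U|^{1/d}.
\]
Its \emph{gain} for a nonnegative $f\in L^1(\T^d)$ is $\int_Uf(1-J)\,dx$, where
\[
 J=C_0\max\{|(D\psi_1)^{-1}|^\sigma,|(D\psi_1)^{-1}|^P\}\det D\psi_1 .
\]
\end{definicion}

Finitely many $\Lambda$-moves in disjoint sets form a $\Lambda$-move in their union, and the gains add up.
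If $v\in\mc A_A$, then $v\circ\psi_1^{-1}\in\mc A_A$ agrees with $v$ outside $U$.
By \eqref{eq:growth} and a change of variables,
\begin{equation}\label{eq:gain}
 E(v)-E(v\circ\psi_1^{-1})\geq\int_U\Theta(Dv)(1-J)\,dx .
\end{equation}

The basic move dilates a set that is thin in the direction $e_1$.
A corrugation stretches the hyperplanes orthogonal to $e_1$, and the function $\zeta$ corrects the remaining derivative.

\begin{lem}\label{le:corr}
There are $\Lambda$ and $L\geq2$ with the following property.
For each $\eta>0$ there exist $\e_0>0$ and an open set $O\subset Y$ with $|O|\geq1-\eta$ such that, whenever $\zeta$ is smooth and
\[
 |\zeta|\leq\e_0,\qquad0\leq\p_1\zeta\leq1,\qquad|(0,\p_2\zeta,\dots,\p_d\zeta)|\leq2/L ,
\]
there is a $\Lambda$-move in $Y$ with $J\leq\Lambda$ everywhere and $J\leq\frac12$ in $O\cap\{\p_1\zeta=1\}$.
\end{lem}
\begin{proof}
Fix $\kappa\geq2$ with $C_0(2/\kappa)^\sigma(2\kappa)^d\leq\frac12$, which is possible because $\sigma>d$.
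Take a smooth $1$-periodic function $\beta$ with $|\beta'|\leq\sqrt{\kappa^2-1}$, with equality outside a closed set of measure at most $\eta/(2d)$ in each period.
Given positive integers $m_2,\dots,m_d$, define vector fields by $u_2=e_1$ and, for $2\leq k\leq d$,
\[
 a_k=e_k+\beta'(m_kx_k)\,u_k ,
\]
where $u_{k+1}$ is the unit vector of $\R^k=\operatorname{span}(e_1,\dots,e_k)$ that is orthogonal to $a_2,\dots,a_k$ and has $\det(u_{k+1},a_2,\dots,a_k)>0$.
These fields are smooth, and $u_k$ does not depend on $m_k,\dots,m_d$.
The vectors $u_{d+1},a_2,\dots,a_d$ are mutually orthogonal, and $|a_k|^2=1+\beta'(m_kx_k)^2$.

Choose $\chi,\chi_1\in C_c^\infty(Y,[0,1])$ with $\chi=1$ on $\supp\chi_1$ and $\chi_1=1$ on an open set of measure at least $1-\eta/2$.
Let $O$ be the interior of the set where $\chi_1=1$ and $|a_2|=\dots=|a_d|=\kappa$, and put
\[
 \xi=\chi\sum_{k=2}^d\frac{\beta(m_kx_k)}{m_k}\,u_k,\qquad b=\chi_1(\kappa u_{d+1}-e_1).
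\]
The move consists of $\mathrm{id}+\tau\xi$ followed by $\mathrm{id}+\xi+\tau\zeta b$, with $0\leq\tau\leq1$, both run at double speed.

In the first stage, and in the second outside $\supp\chi_1$, the main part of the gradient is a unipotent triangular matrix $I+\tau\chi\sum_k\beta'(m_kx_k)u_k\otimes e_k$.
In the second stage, on $\supp\chi_1$, it is the matrix with columns
\begin{equation}\label{eq:main}
 (1-\theta)e_1+\theta\kappa u_{d+1},\ a_2,\ \dots,\ a_d,\qquad\text{where }\theta=\tau\chi_1\p_1\zeta\in[0,1].
\end{equation}
The determinant of \eqref{eq:main} is $1-\theta+\theta\kappa\prod_k|a_k|$.
So all main parts have norm at most $C\kappa$ and determinant at least $1$.
The remainder has norm at most
\[
 \sum_k\frac{\|\beta\|_\infty}{m_k}|D(\chi u_k)|+\e_0|Db|+\frac{2(\kappa+1)}{L}.
\]
Let $\alpha=\alpha(d,\kappa)\leq1$ be such that a remainder of norm at most $\alpha$ leaves the determinant above $\frac12$.
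Choose $L$, then $m_2,\dots,m_d$ in this order, and finally $\e_0$, so that each of the three terms is at most $\alpha/3$ and $|\xi|+\e_0|b|\leq1$.
Note that $L$ does not depend on $\eta$.

Every map of the family is a local diffeomorphism of $\R^d$ that equals the identity outside a compact subset of $Y$, and hence is a diffeomorphism.
The required bounds hold with $\Lambda$ independent of $\eta$.
In $O\cap\{\p_1\zeta=1\}$, the matrix \eqref{eq:main} with $\tau=1$ belongs to $\kappa\,SO(d)$.
There the singular values of $D\psi_1$ lie in $[\kappa/2,2\kappa]$, so $J\leq\frac12$.
\end{proof}

From now on a \emph{move} is a $\Lambda$-move with this $\Lambda$.
We write $\Gamma_f(\e)\geq0$ for the supremum of the gains of the moves in sets $U$ with $|U|\leq\e$.

\begin{prop}\label{pr:key}
There are $C,\gamma>0$ such that, for every nonnegative $f\in L^1(\T^d)$:
\begin{enumerate}[label=\alph*)]
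\item\label{it:keyA} For every measurable $S\subset\T^d$,
\[
 \int_Sf\,dx\leq C|S|^\gamma\|f\|_{L^1}+C\,\Gamma_f(C|S|^\gamma).
\]
\item\label{it:keyB} If $\Gamma_f(\e)\leq\lambda\e^{1/d}$ for all $\e>0$, then $\|f\|_{L^{1+\gamma}}\leq C(\|f\|_{L^1}+\lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mu=f\,dx$.
For \ref{it:keyA} we may assume that $S$ is compact and $|S|$ is positive and small.
Apply Lemma \ref{le:cover} with the $L$ of Lemma \ref{le:corr} and with $\e$ a constant times a positive power of $|S|$.
Then $S\subset\bigcup_iV_{1/N}(w_i)$.
Fix $w=w_i$ and $e=e^i$.
The sets $V_t$ are periodic, and we regard them as subsets of $\T^d$.
Lemma \ref{le:width}, with $z=0$, $r=\sqrt d$ and $\beta=C\e$, gives $|V_t|\leq C\sqrt\e$ for $t\geq\sqrt\e$.
Put $\Gamma=\Gamma_f(C\sqrt\e)$.
We claim that, for some constant $\theta\in(0,\frac12]$,
\begin{equation}\label{eq:hole}
 \mu(V_t)\leq C\mu(V_{\theta t}\setminus V_t)+C\Gamma\qquad\text{whenever }\theta t\geq\sqrt\e .
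\end{equation}

Take a Whitney covering $\{B_l\}$ of $V_{\theta t}$ with $R=2$.
Let $\eta=1/(4N_0(2\Lambda+1))$, and let $\e_0$ and $O$ be given by Lemma \ref{le:corr}.
For each $l$ there is $z_l\notin V_{\theta t}$ with $2B_l\subset B(z_l,6r_l)$.
Lemma \ref{le:width}, with $\beta=\theta t$, provides a function $\zeta$ with $0\leq\zeta\leq C\theta r_l$ and $\p_e\zeta=1$ in $V_t\cap2B_l$.
We fix $\theta$ so that $C\theta\leq\e_0/\sqrt d$.
After mollification, $\zeta$ is smooth, satisfies the same bounds, and has $\p_e\zeta=1$ in $V_t\cap2B_l$ except on a set of $\mu$-measure at most $\eta\,\mu(V_t\cap2B_l)$.

Consider a grid of cubes of side $r_l/\sqrt d$ with first axis along $e$, each containing a rescaled copy of $O$.
Averaging over translations, we can place the grid so that these copies cover $V_t\cap2B_l$ except for a set of $\mu$-measure at most $\eta\,\mu(V_t\cap2B_l)$.
The cubes that meet $B_l$ lie in $2B_l$.
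In each of them we perform the rescaled move of Lemma \ref{le:corr}.
The total gain is at least
\[
 \tfrac12\mu(V_t\cap B_l)-(2\Lambda+1)\eta\,\mu(V_t\cap2B_l)-\Lambda\,\mu(2B_l\setminus V_t).
\]
The gains of finitely many balls from one of the $N_0$ disjoint families add up to at most $\Gamma$.
Summing over $l$, we get
\[
 \tfrac12\mu(V_t)\leq N_0\Gamma+\tfrac14\mu(V_t)+N_0\Lambda\,\mu(V_{\theta t}\setminus V_t),
\]
which is \eqref{eq:hole}.

Filling the hole, \eqref{eq:hole} becomes $\mu(V_t)\leq\vartheta\mu(V_{\theta t})+\Gamma$ with $\vartheta=C/(1+C)<1$.
We iterate from $t=1/N$ for as long as $\theta t\geq\sqrt\e$.
This gives $\mu(V_{1/N})\leq C\e^{c}\mu(\T^d)+C\Gamma$ for some $c>0$.
Summing over $i$ proves \ref{it:keyA}.

Under the assumption of \ref{it:keyB} we obtain $\int_Sf\leq C(\|f\|_{L^1}+\lambda)|S|^{\gamma/d}$.
Taking $S=\{f>t\}$ gives a weak-type bound with an exponent larger than $1$, and \ref{it:keyB} follows after decreasing $\gamma$.
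\end{proof}

\section{Approximation and gluing}\label{se:approx}

We recall Ekeland's principle \cite{Ek}.
Let $E\geq0$ be lower semicontinuous on a complete metric space $(X,\mathrm d)$, and let $v\in X$ and $\lambda>0$.
Then there is $w\in X$ with
\begin{equation}\label{eq:Ek}
 E(w)+\lambda\,\mathrm d(v,w)\leq E(v),\qquad E(w)\leq E(w')+\lambda\,\mathrm d(w,w')\quad\text{for all }w'\in X .
\end{equation}

On $\mc A_A$ we use the distance $\mathrm d_0(v,w)=|\{v\neq w\}\cap Y|$.
Let $\{v_k\}$ be a Cauchy sequence with bounded energy.
It converges for $\mathrm d_0$ to a measurable map $v$, and it is bounded in $W^{1,\sigma}_{\rm loc}$ by \eqref{eq:bounds}.
Hence $v\in W^{1,\sigma}_{\rm loc}$ and $Dv_k=Dv$ a.e.\ in $\{v_k=v\}$.
By Fatou's lemma, $E$ is lower semicontinuous for $\mathrm d_0$ and its sublevel sets are complete.
No convexity of $\Theta$ is needed here.

\begin{teo}\label{th:density}
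Let $\Theta$ be a growth function on $\R^{m\times d}$ of index $\sigma>d$.
For every $v\in\mc A_A$ there are smooth $v_k\in\mc A_A$ such that $v_k\to v$ in $W^{1,\sigma}(Y)$ and $\Theta(Dv_k)\to\Theta(Dv)$ in $L^1(Y)$.
\end{teo}
\begin{proof}
Let $w=w_\lambda$ satisfy \eqref{eq:Ek} in $X=\{w'\in\mc A_A:E(w')\leq E(v)\}$, with the distance $\mathrm d_0$.
If a move in $U$ has positive gain for $\Theta(Dw)$, then $w\circ\psi_1^{-1}\in X$, and by \eqref{eq:gain} the gain is at most $\lambda|U|\leq\lambda|U|^{1/d}$.
Proposition \ref{pr:key}\,\ref{it:keyB} gives $\Theta(Dw)\in L^{1+\gamma}(Y)$.
Moreover, $\mathrm d_0(v,w)\leq E(v)/\lambda$ and
\[
 \int_{\{w\neq v\}\cap Y}\Theta(Dw)\,dx\leq\int_{\{w\neq v\}\cap Y}\Theta(Dv)\,dx\to0\qquad\text{as }\lambda\to\infty .
\]
So $w_\lambda\to v$ in the sense of the statement.

We repeat the argument for $w_\lambda$ with $\Theta^{1+\gamma}$ in place of $\Theta$, and so on.
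The same $\gamma$ works for all powers up to $P/\sigma$, and convergence for a power of $\Theta$ implies convergence for $\Theta$.
After finitely many steps, $v$ is approximated by maps $w$ with $\Theta(Dw)\in L^{P/\sigma}$, and hence in $W^{1,P}_{\rm loc}$.
For these maps, mollification works by \eqref{eq:bounds}.
\end{proof}

In order to glue, we regularize a trace through a homotopy of small energy.
Let $\Theta$ be a growth function on $\R^{m\times(d+1)}$.
Then $F\mapsto\Theta((F,0))$ is one on $\R^{m\times d}$, with the same constants, and we denote by $E$ its energy on $\T^d$.
A \emph{homotopy} from $w$ to $w'$ is a map $H\in W^{1,1}(\T^d\times(0,T),\R^m)$, for some $T>0$, with traces $w$ and $w'$.
Its \emph{cost} is $\int(1+\Theta(DH))$.

\begin{lem}\label{le:homotopy}
Let $\Theta$ have index $\sigma>d$.
For all $M,\e>0$ there is $K$ with the following property.
Every $w\in W^{1,\sigma}(\T^d,\R^m)$ with $E(w)\leq M$ is joined by a homotopy of cost at most $\e$ to a map $\hat w$ with $\|D\hat w\|_{L^P}\leq K$ and $\hat w(\T^d)\subset w(\T^d)$.
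\end{lem}
\begin{proof}
Replacing $\Theta$ by the comparable function $\max_{G\in O(d+1)}\Theta(\cdot\,G)$, we may assume that reversing a homotopy preserves its cost.
Let $\mathrm d$ be the sum of $\mathrm d_0$ and the infimum of the costs of the homotopies between two maps.
Let $X$ be the set of maps with values in the compact set $w(\T^d)$, with $E\leq M$, and at finite distance from $w$.

The space $(X,\mathrm d)$ is complete.
Indeed, if $\sum_k\mathrm d(w_k,w_{k+1})<\infty$, then $w_k$ has a limit $w_\infty$ for $\mathrm d_0$.
Concatenating nearly optimal homotopies from the index $k$ onwards gives a homotopy from $w_k$ to $w_\infty$, whose cost tends to zero as $k\to\infty$.

Apply \eqref{eq:Ek} with $\lambda=2M/\e$.
We obtain $\hat w\in X$, joined to $w$ at cost at most $\e$.
Given a move in $U$, put $\rho=|U|^{1/d}$.
The homotopy $\hat w(\psi_{\tau/\rho}^{-1}(x))$, $0<\tau<\rho$, has gradient $(D\hat w,0)G$ with $|G|\leq C$, so its cost is at most $C(1+M)\rho$.
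Hence the gain of the move is at most $C\lambda(1+M)|U|^{1/d}$.
Proposition \ref{pr:key}\,\ref{it:keyB} bounds $\Theta((D\hat w,0))$ in $L^{1+\gamma}$ in terms of $M$ and $\e$.

As in Theorem \ref{th:density}, a fixed number of repetitions with powers $\Theta^t$ gives a bound in $W^{1,P}$.
Since $1+\Theta\leq2(1+\Theta^t)$, the total cost is at most a constant times $\e$, which suffices.
\end{proof}

The torus $\T^{n-1}$ embeds in $\Rn$: by induction, take the boundary of a tubular neighbourhood of $\T^{n-2}\subset\R^{n-1}\times\{0\}$.
So we can fix a smooth embedding of $\T^{n-1}\times[0,1]$ in $\Rn$ whose slices bound an increasing family of bounded domains $D_t$.
After a translation and a dilation, $B(0,1)\subset D_0$ and $\overline{D_1}\subset B(0,R)$ for some $R=R(n)\geq2$.

\begin{prop}\label{pr:glue}
Let $\Theta$ be a growth function on $\R^{m\times n}$ of index $\sigma>n-1$.
Let $v_j,v_j'\in W^{1,1}(B(0,R),\R^m)$ have bounded energy, with $v_j-v_j'\to0$ in $L^1$.
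Then there are $0<t_j<t_j'<1$ and $z_j\in W^{1,1}(B(0,R),\R^m)$ such that
\[
 z_j=v_j\text{ in }D_{t_j},\qquad z_j=v_j'\text{ outside }D_{t_j'},\qquad\int_{D_{t_j'}\setminus D_{t_j}}(1+\Theta(Dz_j))\,dx\to0 .
\]
\end{prop}
\begin{proof}
By \eqref{eq:growth} we may work in the coordinates of $\T^{n-1}\times(0,1)$.
Fix $0<\e<\frac18$.
By a diagonal argument, it suffices to make the upper limit of the integral at most $C\e$.

By Fubini's theorem there are $M$, independent of $\e$ and $j$, and $t_j\in(0,\frac12)$ with the following properties.
The trace $w_j$ of the pair $(v_j,v_j')$ at $t_j$ has energy at most $M$ for the growth function $\Theta(F)+\Theta(F')$.
The energy of $v_j'$ in $\T^{n-1}\times(t_j,t_j+4\e)$ is at most $M\e$.
The trace of $v_j-v_j'$ at $t_j$ tends to $0$ in $L^1$.
Since $\sigma>n-1$, the supremum norm $\eta_j$ of this last trace also tends to $0$.

Lemma \ref{le:homotopy} gives a homotopy $(H_j,H_j')$ of cost at most $\e$ from $w_j$ to a pair $(\hat v_j,\hat v_j')$.
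The gradient of this pair is bounded by $K$ in $L^P$, and $|\hat v_j-\hat v_j'|\leq\eta_j$ by the inclusion of the images.
Starting at $t_j$, we insert three layers: first $H_j$, then the affine interpolation from $\hat v_j$ to $\hat v_j'$ in a layer of thickness $\eta_j$, and then $H_j'$ reversed.
By \eqref{eq:bounds}, their total cost is at most $C\e+C\eta_j(1+K^P)$.
Their total thickness is at most $3\e$ for large $j$.

We fill the rest of the interval $(t_j,t_j+4\e)$ with the restriction of $v_j'$ to that interval, compressed affinely by a factor of at most $4$.
This costs at most $C(1+M)\e$.
It remains to take $t_j'=t_j+4\e$.
\end{proof}

By translation and dilation, Proposition \ref{pr:glue} applies in any ball.

\section{Removal of concentrations and Jensen's inequality}\label{se:Jensen}

For the rest of the article we consider a growth function $\Theta$ on $\Rnn$ and a class $\mc G$ of functions dominated by $\Theta$, in one of two cases:
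\begin{enumerate}[label=(\Alph*)]
\item $p>n$; $\Theta$ has index larger than $n$ and $|F|^p\leq C(1+\Theta(F))$; and $\mc G$ consists of the quasiconvex functions.
\item $p>n-1$; $\Theta=\Theta_0$; and $\mc G$ consists of the $\Theta$-quasiconvex functions.
\end{enumerate}

\begin{lem}\label{le:periodic}
If $g\in\mc G$ and $v\in\mc A_A$, then $\int_Yg(Dv)\,dx\geq g(A)$.
In particular, in case {\rm(A)} quasiconvexity and $\Theta$-quasiconvexity are equivalent.
\end{lem}
\begin{proof}
In case (A) the inequality is classical for smooth $v$.
It extends to $\mc A_A$ by Theorem \ref{th:density} and Vitali's convergence theorem.

In case (B), apply Proposition \ref{pr:glue} in a ball compactly contained in $Y$, with $v_j(x)=v(jx)/j$ and $v_j'(x)=Ax$.
Testing $\Theta$-quasiconvexity with $z_j-Ax$, we get
\[
 \int_{D_{t_j}}\big(g(Dv_j)-g(A)\big)\,dx\geq o(1).
\]
Along a subsequence $t_j\to t$, and $g(Dv_j)$ converges weakly in $L^1$ to the constant $\int_Yg(Dv)$.
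As $|D_t|>0$, the claim follows.
\end{proof}

The \emph{law} of $v\in\mc A_A$ is the image under $Dv$ of the Lebesgue measure on $Y$.
The next result plays the role of the decomposition lemma of \cite{FMP}.

\begin{prop}\label{pr:equi}
Suppose that a probability measure $\nu$ is the weak limit of the laws of a sequence in $\mc A_A$ with bounded energy.
Then the sequence can be chosen with $\Theta(Dv_j)$ equiintegrable.
\end{prop}
\begin{proof}
Among all such sequences with convergent energies, choose one for which $\lim E(v_j)$ is least.
It exists by a diagonal argument.
Put $f_j=\Theta(Dv_j)$ and
\[
 \omega=\lim_jE(v_j)-\int\Theta\,d\nu\geq0 .
\]
We have to show that $\omega=0$.
For every $t>0$,
\begin{equation}\label{eq:omega}
 \omega\leq\liminf_j\int_{\{f_j>t\}}f_j\,dx .
\end{equation}
Modifications on sets of vanishing measure do not affect the limit law.
So minimality has the following consequence.
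\begin{itemize}
\item[($*$)] For each $\e>0$ there is $\e'>0$ such that, for all large $j$, every $z\in\mc A_A$ with $\mathrm d_0(z,v_j)\leq\e'$ has $E(z)\geq E(v_j)-\e$.
\end{itemize}

In case (A), ($*$) and \eqref{eq:gain} give $\Gamma_{f_j}(\e')\leq\e$.
Apply Proposition \ref{pr:key}\,\ref{it:keyA} to $S=\{f_j>t\}$, whose measure is at most $C/t$.
For large $t$ we find $\omega\leq Ct^{-\gamma}+C\e$, so $\omega=0$.

In case (B) we first prove a local statement.
For each $t>0$ there is $M$ with the following property.
If $B$ is a ball and $\Theta(Dv)$ has mean at most $3^nt$ in $RB$, then there is a map $z$, equal to $v$ outside a compact subset of $RB$, with
\begin{equation}\label{eq:local}
 \int_{RB}\big(\Theta(Dv)-\Theta(Dz)\big)\geq\int_B\Theta(Dv)-\int_{RB\cap\{\Theta(Dv)\leq M\}}\Theta(Dv)-|B| .
\end{equation}
By scaling, we may take $B=B(0,1)$.
Suppose that the statement fails for $M=k$ and a map $v^k$ of mean zero, for every $k$.
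Along a subsequence, $v^k\weakc v$ in $W^{1,p}$ and $Dv^k$ generates a Young measure $(\nu_x)$.
By Proposition \ref{pr:minors}, the minors of $Dv(x)$ are the $\nu_x$-means of the minors.
Since $\Theta_0$ is a convex function of the minors,
\[
 \int_{RB}\Theta(Dv)\leq\int_{RB}\int\Theta\,d\nu_x\,dx\leq\liminf_k\int_{RB\cap\{\Theta(Dv^k)\leq k\}}\Theta(Dv^k).
\]
Use Proposition \ref{pr:glue} to glue $v$ inside to $v^k$ outside.
This lowers the energy of $v^k$ by at least $\int_B\Theta(Dv^k)-\int_{RB}\Theta(Dv)-o(1)$.
So \eqref{eq:local} holds for large $k$, a contradiction.

Now let $O_j\subset\T^n$ be the open set where the centred maximal function of $f_j$ exceeds $t$.
It contains almost all of $\{f_j>t\}$, and $|O_j|\leq C/t$.
Take $t$ so large that $C/t\leq\e'$, and a Whitney covering $\{B_l\}$ of $O_j$ with ratio $R$.
Each $RB_l$ lies in a ball three times as large centred outside $O_j$, so $f_j$ has mean at most $3^nt$ in $RB_l$.
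We apply \eqref{eq:local} simultaneously in finitely many balls of one disjoint family, use ($*$), and sum over the families.
This yields
\[
 \frac1{N_0}\int_{O_j}f_j\leq\e+|O_j|+\int_{O_j\cap\{f_j\leq M\}}f_j\leq\e+(1+\sqrt t)|O_j|+\int_{\{\sqrt t\leq f_j\leq M\}}f_j .
\]
Letting $j\to\infty$ and using \eqref{eq:omega},
\[
 \frac{\omega}{N_0}\leq\e+\frac{C(1+\sqrt t)}{t}+\int_{\{\Theta\geq\sqrt t\}}\Theta\,d\nu .
\]
Letting $t\to\infty$ and then $\e\to0$, we conclude that $\omega=0$.
\end{proof}

\begin{teo}\label{th:Jensen}
Assume {\rm(A)} or {\rm(B)}.
Let $v_j\weakc v$ in $W^{1,p}(\Omega,\Rn)$ have bounded energy, and let $Dv_j$ generate the Young measure $(\nu_x)$.
Then, for a.e.\ $x\in\Omega$, the function $\Theta$ is $\nu_x$-integrable and
\[
 \int g\,d\nu_x\geq g(Dv(x))\qquad\text{for all }g\in\mc G .
\]
\end{teo}
\begin{proof}
We localize as in \cite{KP}.
Along a subsequence, the measures $\Theta(Dv_j)\,dx$ converge weakly$^*$.
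Let $x_0$ be a point at which the limit measure has finite upper density, $v$ is differentiable in the $L^1$ sense, and $x\mapsto\int\phi\,d\nu_x$ has a Lebesgue point for each $\phi$ in a countable dense subset of $C_0(\Rnn)$.
Almost every point has these properties.
Put $A=Dv(x_0)$.
If $r_k\to0$ and $j_k\to\infty$ fast enough, the maps
\[
 \tilde v_k(x)=\frac{v_{j_k}(x_0+r_kx)-v(x_0)}{r_k}
\]
have bounded energy in $Y$, converge to $Ax$ in $L^1(Y)$, and generate the constant Young measure $\nu_{x_0}$.

Glue $\tilde v_k$ inside to $Ax$ outside, in a ball compactly contained in $Y$.
The resulting maps extend to elements of $\mc A_A$ with bounded energy.
Along a subsequence, their laws converge to $\nu=\theta\nu_{x_0}+(1-\theta)\delta_A$, where $\theta=|D_t|>0$ for some $t$.
In particular, $\Theta$ is $\nu_{x_0}$-integrable.
Let $z_k$ be the equiintegrable sequence given by Proposition \ref{pr:equi} for $\nu$.
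For any $g\in\mc G$, Lemma \ref{le:periodic} gives
\[
 \theta\int g\,d\nu_{x_0}+(1-\theta)g(A)=\lim_k\int_Yg(Dz_k)\,dx\geq g(A).\qedhere
\]
\end{proof}

\section{Existence of minimizers}\label{se:existence}

We can now state and prove the main result.

\begin{teo}\label{th:existence}
Let $p$, $\Theta$ and $\mc G$ be as in case {\rm(A)} or {\rm(B)} of Section \ref{se:Jensen}.
Let $W:\Omega\times\Rn\times\Rnn\to\R\cup\{\infty\}$ satisfy the following conditions:
\begin{enumerate}[label=\alph*)]
\item $W$ is measurable for the product of the Lebesgue $\sigma$-algebra in $x$ and the Borel $\sigma$-algebra in $(y,F)$.
\item $W(x,\cdot,\cdot)$ is lower semicontinuous for a.e.\ $x$.
\item\label{it:sup} For a.e.\ $x$ and every $y$, the function $W(x,y,\cdot)$ belongs to $\mc G$ or, more generally, is the supremum of a family of functions in $\mc G$.
\item\label{it:coerc} There are $c>0$ and $a\in L^1(\Omega)$ such that $W(x,y,F)\geq a(x)+c\,\Theta(F)$ for a.e.\ $x$ and all $y$, $F$.
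\end{enumerate}
Let $u_0\in H^{s,p,\delta}(\Omega,\Rn)$, and suppose that the functional $I$ of \eqref{eq:I} is finite at some point of $H^{s,p,\delta}_{u_0}(\Omega_{-\delta},\Rn)$.
Then $I$ attains its minimum in that set.
\end{teo}
\begin{proof}
Let $\{u_j\}$ be a minimizing sequence.
By \ref{it:coerc}, $\Theta(\Ds u_j)$ is bounded in $L^1(\Omega)$, so $\Ds u_j$ is bounded in $L^p(\Omega)$.
By Proposition \ref{pr:nonlocal}, a subsequence converges to an admissible $u$, weakly in $H^{s,p,\delta}$ and strongly in $L^p(\Omega)$.
Moreover, $v_j=Q^s_\delta*u_j\weakc v=Q^s_\delta*u$ in $W^{1,p}(\Omega,\Rn)$, with $Dv_j=\Ds u_j$ and $Dv=\Ds u$.

We may assume that $Dv_j$ generates a Young measure $(\nu_x)$.
Then $(u_j,Dv_j)$ generates $\delta_{u(x)}\otimes\nu_x$.
The lower semicontinuity theorem for Young measures and normal integrands \cite[Ch.\ 8]{FL} gives
\[
 \liminf_jI(u_j)\geq\int_\Omega\int W(x,u(x),F)\,d\nu_x(F)\,dx .
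\]
By Theorem \ref{th:Jensen}, for a.e.\ $x$ the inner integral is at least $g(\Ds u(x))$ for every $g\in\mc G$ with $g\leq W(x,u(x),\cdot)$.
Taking the supremum and using \ref{it:sup}, we obtain $\liminf_jI(u_j)\geq I(u)$.
\end{proof}

Theorem \ref{th:existence} contains \cite[Th.\ 6.1]{BCM} for $p>n-1$.
Indeed, the superlinear function $h$ of that theorem has, up to an additive constant, a minorant as in the definition of $\Theta_0$.
Proposition \ref{pr:minors}, applied to $v(jx)/j$, shows that affine functions of the minors are $\Theta_0$-quasiconvex.
Finally, let $W(x,y,\cdot)$ be polyconvex, lower semicontinuous and bounded below as in \ref{it:coerc}.
View it as a function of the vector of minors, extended by $\infty$.
This function is lower semicontinuous and superlinear, so its convex envelope is lower semicontinuous.
Hence $W(x,y,\cdot)$ is a supremum of affine functions of the minors.

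A typical new example is the following.
Let $p>n$, let $q,r\geq1$ be arbitrary, and put $\Theta=|F|^p+|\cof F|^q+|\det F|^r$.
Let $W_1$ be any continuous function, for instance a multiwell energy, with $c\,\Theta-C\leq W_1\leq C(1+\Theta)$.
Its quasiconvex envelope $W_1^{qc}$ obeys the same bounds, because $\Theta$ is polyconvex.
Case (A) then applies to
\[
 W(F)=W_1^{qc}(F)+k(\det F)
\]
for every convex lower semicontinuous $k:\R\to[0,\infty]$.
This includes blow-up as $\det F\to0^+$ and incompressibility.

We finish by showing that the convexity assumption is necessary for lower semicontinuity.
For standard growth this was proved in \cite{CKS}, whose construction we follow.

\begin{prop}\label{pr:nec}
Assume $\Omega_{-2\delta}\neq\emptyset$ and $1<p<\infty$.
Let $\Theta$ be a growth function with $|F|^p\leq C(1+\Theta(F))$, and let $W=W(F)$ be dominated by $\Theta$ but not $\Theta$-quasiconvex.
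Then there are a linear map $u_0$ and a sequence $u_j\weakc u_0$ in $H^{s,p,\delta}_{u_0}(\Omega_{-\delta},\Rn)$ such that $\Theta(\Ds u_j)$ is bounded in $L^1$ and $\lim_jI(u_j)<I(u_0)$.
\end{prop}
\begin{proof}
Let $A$ and $\f$ violate the quasiconvexity inequality, and let $u_0$ be linear with $\Ds u_0=A$.
Take open cubes $Z\Subset Z'\Subset\Omega_{-2\delta}$.
Let $\f_j$ consist of $j^n$ rescaled copies of $\f$ filling $Z$, extended by zero.
Then $\f_j\weakc0$ in $W^{1,p}(\Rn,\Rn)$.

By \cite[Sect.\ 2]{CKS}, there is a bounded operator $\mc P:W^{1,p}(\Rn)\to H^{s,p,\delta}(\Rn)$ with $\Ds\mc P\f_j=D\f_j$.
It is given by convolving the gradient with the kernel of the nonlocal fundamental theorem of calculus, which is continuous outside the origin \cite[Sects.\ 4 and 5]{BCM1}.
Hence $U_j=\mc P\f_j$ tends to $0$ weakly, and uniformly in $\Omega_\delta\setminus Z'$.

Take $\chi\in C_c^\infty(\Omega_{-\delta})$ equal to $1$ in $Z'+B(0,\delta)$, and put $u_j=u_0+\chi U_j$.
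The product formula \cite[Sect.\ 3]{BCM} gives $\Ds u_j=A+D\f_j+K_j$, where
\[
 K_j(x)=c_{n,s}\int\frac{\chi(x)-\chi(y)}{|x-y|^{n+s}}\,U_j(y)\otimes\frac{x-y}{|x-y|}\,w_\delta(x-y)\,dy .
\]
The integrand vanishes if $x$ or $y$ lies in $Z'$.
So $K_j=0$ in $Z$ and $K_j\to0$ uniformly in $\Omega$.
Therefore the energies are bounded, and
\[
 I(u_j)-I(u_0)\to|Z|\Big(\int_YW(A+D\f)\,dx-W(A)\Big)<0 .\qedhere
\]
\end{proof}

In particular, the threshold $n$ in case (A) cannot be lowered within the class of all growth functions.
For $1<p<n$, the polyconvex function $W=|F|^p+\kappa(\det F)^2$ is itself a growth function of index $p$.
The cavitation of \cite{BM}, equal to $\rho x/|x|$ in a ball $B(0,\rho)$ and to $x$ elsewhere, has finite energy and zero Jacobian in the ball.
For large $\kappa$ it shows that $W$ is not $W$-quasiconvex at the identity.
By Proposition \ref{pr:nec}, the nonlocal functional is then not weakly lower semicontinuous.

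\end{document}
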